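\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ev}{ev}

\title{Minimal models over a ring for arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

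\begin{document}

\begin{abstract}
Over any commutative ring and for any differential graded operad, we show that every projective resolution of the homology of an algebra carries a minimal model, unique up to isomorphism. For $\Sy$-cofibrant operads, these models compute the homotopy category and its mapping spaces, and we determine exactly when all algebras have minimal models in the more restrictive sense of Sagave and Maes--Muro.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kadeishvili \cite{Ka} proved that a differential graded associative algebra $A$ over a field is encoded by an $A_\infty$-structure on $H_*(A)$ with zero differential. This minimal model is unique up to isomorphism. Over a commutative ring $\kk$, the homology must give way to a projective resolution
\[\cdots\to P_2\to P_1\to P_0\to H_*(A).\]
Sagave \cite{Sa} showed that \emph{some} resolution carries a derived $A_\infty$-structure which determines $A$. By work of Cirici, Egas Santander, Livernet, and Whitehouse \cite{CELW}, this is an $A_\infty$-structure on $\bigoplus_pP_p$ whose operations do not raise the \emph{horizontal degree} $p$. Minimality means that the differential lowers it. We call such objects \emph{Sagave models}.

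Maes and Muro \cite{MM} constructed Sagave models over reduced Koszul operads with zero differential which are projective over the symmetric groups. When the operad is non-symmetric or $\mathbb{Q}\subset\kk$, they also recover an algebra from its model and represent maps in the homotopy category by $\infty$-morphisms. They leave open when two $\infty$-morphisms represent the same map. In neither paper can the resolution be chosen freely, and the models are not unique up to isomorphism.

In this paper we prove the full analogue of Kadeishvili's theorem, with no hypotheses on the ring, the operad, the algebra, or the resolution. This takes one change in the definition: an operation of weight $w$ may raise the horizontal degree by $w-1$. For associative algebras the condition is
\begin{equation}\label{bound}
m_r(P_{p_1}\otimes\cdots\otimes P_{p_r})\subset\bigoplus_{p\leq p_1+\cdots+p_r+r-2}P_p,\qquad r\geq1,
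\end{equation}
which is Sagave's for $r=1,2$. Sagave models are minimal models in our sense.

In \S\ref{operads} we attach a weighted cooperad to any differential graded operad $\cO$, possibly with operations of arities $0$ and $1$. It replaces the Koszul dual. After the preparations of \S\ref{filtered}, we show that \emph{every} projective resolution of the homology of an $\cO$-algebra carries a minimal model (Theorem \ref{existence}). This model is \emph{unique up to an isomorphism} extending the identity of the resolution (Theorem \ref{uniqueness}). If $\cO$ is $\Sy$-cofibrant, minimal models modulo an explicit homotopy relation form a category equivalent to the homotopy category of $\cO$-algebras, and they have the correct mapping spaces (Theorem \ref{equivalence}). On the way we answer the question of Maes and Muro (Remark \ref{question}). These results apply to $E_n$- and $E_\infty$-algebras over $\Z$. Combined with a theorem of Mandell, they classify nilpotent spaces of finite type by isomorphism classes of minimal models of finite type (Example \ref{spaces}).

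The change of definition cannot be avoided. The bound \eqref{bound} is optimal for all $r$ at once (Example \ref{sharp}). Even if the resolution may vary, we prove in \S\ref{sagave} that all algebras over an $\Sy$-cofibrant or Koszul operad have Sagave models \emph{if and only if} free algebras on free graded modules have projective homology. This extends the existence theorem of \cite{MM}, in its original sense, to its exact range. The criterion holds for $E_\infty$-algebras if $\kk$ contains a field, and fails for $\kk=\Z$. We also find that the uniqueness theorem at the end of \cite[\S7]{MM} fails as stated in the June 2021 version, and that it holds with the arrow reversed (Proposition \ref{initial} and Example \ref{noterminal}).

Several ingredients are known. The underlying twisted complexes are due to Gugenheim and May \cite{GM}, and Saneblidze \cite{Sn} used them to describe the derived category. Transfer to a projective resolution of the \emph{complex} $A$, with no horizontal grading, is due to Burke \cite{Bu}, see also Letz \cite{Le}. Petersen \cite{Pe} proved it for cooperads which are trivial in arities $0$ and $1$, together with uniqueness of the structure transferred along a fixed chain map. Our transfer lemma is the argument of Kadeishvili and Petersen, run along a different filtration. Path objects come from Berger and Fresse \cite{BF}, and strictification follows Fresse \cite{F3}. For the homotopy theory of $\infty$-morphisms over a field, see \cite{Va,DHR} in characteristic zero and \cite{LR} in any characteristic. What we add is the minimality condition, the control of horizontal degrees in structures, morphisms, and all higher homotopies, and the results of \S\ref{sagave}.

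We use standard operadic language \cite{LV,F2}. Complexes are unbounded and homologically graded, and operads are symmetric and differential graded. An operad $\cO$ is \emph{$\Sy$-cofibrant} if each $\cO(r)$ is a cofibrant complex of $\kk[\Sy_r]$-modules.

\section{Resolutions of operads and their algebras}\label{operads}

Here we define homotopy algebras and $\infty$-morphisms for an arbitrary operad. The constructions are the usual ones. We prove the two acyclicity statements that we need, since they are often stated over a field or for reduced operads.

For an $\Sy$-module $\cC$ we write $\cC(X)=\bigoplus_{r\geq0}\cC(r)\otimes_{\Sy_r}X^{\otimes r}$. Given $f,g\colon X\to Y$ with $f$ of degree $0$, the map $\cC(f;g)$ is the sum of all ways of applying $g$ to one factor $X$ and $f$ to the others. A cooperad is a comonoid for the composite product $\circ$, whose unit we denote by $\cI$.

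\begin{definition}
A \emph{weighted cooperad} is a differential graded cooperad with a splitting $\cC=\bigoplus_{w\geq0}\cC^{(w)}$ of its underlying graded $\Sy$-module such that:
\begin{enumerate}
\item $\cC^{(0)}=\cI$, and the counit and the decomposition $\Delta$ preserve the weight $w$;
\item the differential $d_{\cC}$ strictly lowers the weight;
\item each $\cC^{(w)}(r)$ is degreewise projective over $\kk[\Sy_r]$.
\end{enumerate}
We write $\bar\cC$ for the part of positive weight and $\cQ=\Omega\cC$ for the cobar construction. As a graded operad, $\cQ$ is free on $s^{-1}\bar\cC$.
\end{definition}

\begin{remark}\label{formulas}
Let $A,B$ be graded modules and $\pi\colon\cC(A)\to A$ the counit. For $m\colon\cC(A)\to A$ of degree $-1$ and $f\colon\cC(A)\to B$ of degree $0$, put
\[\hat m=d_{\cC}+\cC(\pi;m)\Delta,\qquad \hat f=\cC(f)\Delta.\]
The comonoid axioms give $\Delta\hat m=(d_{\cC}+\cC(\id;\hat m))\Delta$ and $\Delta\hat f=\cC(\hat f)\Delta$. Composing these identities and applying $\cC(\pi)$ we get, for any $m_B\colon\cC(B)\to B$ of degree $-1$,
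\begin{equation}\label{defects}
\hat m^2=\cC(\pi;m\hat m)\Delta,\qquad
\hat f\hat m-\hat m_B\hat f=\cC(f;f\hat m-m_B\hat f)\Delta.
\end{equation}

A $\cQ$-algebra is a pair $(A,m)$ with $m\hat m=0$. Its differential is $d=m|_A$, and $m|_{\bar\cC(A)}$ is the action of the generators. An \emph{$\infty$-morphism} $f\colon A\leadsto B$ is a map as above with $f\hat m_A=m_B\hat f$. Composition is that of the maps $\hat f$. The \emph{linear part} of $f$ is the chain map $f|_A$, and $f$ is a quasi-isomorphism if its linear part is. Ordinary morphisms, called \emph{strict}, are those vanishing on $\bar\cC(A)$.

Let $UA$ be the graded algebra $\cQ(\cC(A))$ with the differential given on generators $y\in\cC(A)$ by
\[d(y)=\hat m(y)-\iota\Delta(y).\]
Here the universal twisting morphism $\iota\colon\cC\to\cQ$ acts on the outer factor. By this formula, strict morphisms $UA\to B$ are the same as $\infty$-morphisms $A\leadsto B$. Thus $U$ is left adjoint to the inclusion of strict morphisms into $\infty$-morphisms.
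\end{remark}

\begin{lemma}\label{unit}
The unit $A\leadsto UA$ and the counit $UA\to A$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Their composite is the identity, so it suffices to see that $UA/A$ is acyclic. It is spanned by non-trivial rooted trees with vertices labeled by $\bar\cC$ and leaves labeled by $A$, in which some top vertices are marked. A top vertex is one with no vertices above it. Marked vertices belong to $\cC(A)$ and unmarked ones to $\cQ$.

Filter by total weight. This filtration is exhaustive and bounded below, and it discards $d_{\cC}$ and the operations of $A$ of positive weight. In weight $w$ there are at most $w$ vertices, and the remaining differential does not decrease their number. Filtering by this number, we are left with the differential of $A$ plus the signed sum of all ways of erasing one mark.

This last complex is functorial in the graded $\Sy$-modules $\cC^{(w)}$, $w>0$. They are retracts of free ones, so we can suppose they are free. The complex is then a direct sum, over planar trees labeled by basis elements, of shifts of $J^{\otimes t}\otimes A^{\otimes l}$. Here $J=(\kk\xrightarrow{1}\kk)$, $l$ is the number of leaves, and $t\geq1$ is the number of top vertices. These summands are contractible.
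\end{proof}

An operad $\cO$ need not be augmented, but the product $\cO_+=\cO\times\cI$ always is. The idempotent $e=(1,0)\in\cO_+(1)$ splits any $\cO_+$-algebra naturally into an $\cO$-algebra and a plain complex.

\begin{definition}\label{resolution}
A \emph{resolution} of an operad $\cO$ is a weighted cooperad $\cC$ together with a quasi-isomorphism of operads $\cQ\to\cO$ or $\cQ\to\cO_+$. A \emph{homotopy $\cO$-algebra} is a $\cQ$-algebra. In the second case we require that $e$ acts as the identity on its homology.
\end{definition}

Every $\cO$-algebra is a homotopy $\cO$-algebra, and the latter are closed under quasi-isomorphisms of $\cQ$-algebras. If $\cO$ is Koszul in the sense of \cite[\S5.2]{F1}, and it is non-symmetric or $\mathbb{Q}\subset\kk$, then its Koszul dual cooperad is a resolution. For the associative operad we obtain $A_\infty$-algebras, with $m_r$ in weight $r-1$.

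\begin{proposition}\label{resolve}
Every operad has a resolution.
\end{proposition}

\begin{proof}
We first build a quasi-isomorphism $\phi\colon\cP\to\cO$, with $\cP$ free as a graded operad on a free $\Sy$-module $\bigoplus_{p\geq0}E_p$. Give $E_p$ horizontal degree $h=p$, and extend $h$ additively to composites. Inductively, $E_p$ has a generator $g$ for each homogeneous pair $(z,o)$, where $z$ is a cycle of $\cP$ lying in horizontal degrees $<p$ and $do=\phi(z)$. Put $dg=z$ and $\phi(g)=o$. Then $\phi$ is a quasi-isomorphism, $d$ strictly lowers $h$, and $\cP$ is $\Sy$-free in each horizontal degree, with a basis of labeled planar trees.

Let $\cC$ be the bar construction of $\cP_+$. It is spanned by trees with vertex labels $s\mu_v$, $\mu_v\in\cP$, and $\Delta$ is the sum over all cuts. Give such a tree weight $\sum_v(1+h(\mu_v))$. Both the differential of $\cP$ and the contraction of an edge lower the weight, and $\cC$ is again $\Sy$-free. Hence it is a weighted cooperad.

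Now $\Omega\cC$ is spanned by the same trees, with some inner edges declared cut. The trees with at most one vertex form a subcomplex, which the canonical morphism $\Omega\cC\to\cP_+$ maps isomorphically. Filter the quotient by weight. Only the part of the differential which cuts an edge survives. The result is a sum, over labeled planar trees with $t\geq1$ inner edges, of shifts of $J^{\otimes t}$. Therefore $\Omega\cC\to\cP_+\to\cO_+$ is a quasi-isomorphism.
\end{proof}

\section{Filtered homotopy algebras and infinity-morphisms}\label{filtered}

From now on $\cO$ is any operad with a fixed resolution $\cC$. In this section we introduce minimal algebras and prove the lifting property on which their homotopy theory rests.

An increasing $\Z$-indexed filtration $F$ of a graded module $A$ induces one on $\cC(A)$. The submodule $F_n\cC(A)$ is spanned by the elements $(c;x_1,\dots,x_r)$ with $c\in\cC^{(w)}$, $x_j\in F_{p_j}A$, and $w+\sum_jp_j\leq n$.

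\begin{definition}\label{minimal}
A \emph{filtered algebra} is a $\cQ$-algebra $A$ with a filtration such that
\[m(F_n\cC(A))\subset F_{n-1}A,\qquad n\in\Z.\]
An $\infty$-morphism $f\colon A\leadsto B$ is \emph{filtered} if $f(F_n\cC(A))\subset F_nB$ for all $n$.

A \emph{minimal algebra} is a $\cQ$-algebra with a splitting $M=\bigoplus_{p\geq0}M_p$ into projective graded modules which is a filtered algebra for $F_nM=\bigoplus_{p\leq n}M_p$. We call $p$ the \emph{horizontal degree}. The differential is $d=d_1+d_2+\cdots$, with $d_i(M_p)\subset M_{p-i}$, so $d_1^2=0$. We say that $M$ is \emph{resolving} if $(M,d_1)$ has no homology in positive horizontal degrees.

The \emph{leading term} of a filtered $\infty$-morphism between minimal algebras is the component of its linear part which preserves the horizontal degree. It commutes with $d_1$.
\end{definition}

\begin{lemma}\label{compress}
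Let $N$ be a resolving minimal algebra and $p\geq0$. If $y\in N$ and $dy\in F_{p-1}N$, then $y\in F_pN+dN$. In particular, $(N,d_1)$ is a projective resolution of $H_*(N)$.
\end{lemma}

\begin{proof}
If $y\in F_nN$ with $n>p$, its component in $N_n$ is a $d_1$-cycle, hence equal to $d_1t$ for some $t\in N_{n+1}$. Replace $y$ with $y-dt\in F_{n-1}N$ and repeat. The cases $p=0,1$ show that $N_0\to H_*(N)$ is surjective with kernel $d_1N_1$.
\end{proof}

\begin{remark}\label{triangular}
Let $M=\bigoplus_{p\geq0}M_p$ be a sum of projective graded modules. Then $\cC(M)$ splits into projective graded modules $\cC(M)_n$, $n\geq0$, according to $n=w+\sum_jp_j$. For $y\in\cC(M)_n$, we have
\[\Delta(y)-(1;y)\in\bar\cC(F_{n-1}\cC(M)).\]
Hence, if we alter $m$ or $f$ on $\cC(M)_n$, then $\hat m$ or $\hat f$ changes there by the same amount, and does not change on $F_{n-1}\cC(M)$.

Suppose that $m\colon\cC(M)\to M$ lowers the filtration, so that $\hat m$ does too. Let $B$ be a $\cQ$-algebra and $f\colon\cC(M)\to B$ a map of degree $0$. Assume that
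\[u=m\hat m,\qquad v=f\hat m-m_B\hat f\]
vanish on $F_{n-1}\cC(M)$. By \eqref{defects}, on $F_n\cC(M)$ we have $\hat m^2=u$ and $\hat f\hat m-\hat m_B\hat f=v$. Applying $m$ and $m_B$, respectively, we obtain
\begin{equation}\label{cycle}
du=u\hat m=0,\qquad dv=m_B\hat f\hat m=f\hat m^2=fu\qquad\text{on }F_n\cC(M).
\end{equation}
\end{remark}

\begin{lemma}\label{lifting}
Let $q\colon B\to B'$ be a strict filtered morphism with kernel $K$. Suppose that, for all $n\geq0$, $q(F_nB)=F_nB'$ and every cycle in $F_{n-1}K$ is a boundary in $F_nK$. If $M$ is minimal, any filtered $g\colon M\leadsto B'$ lifts to a filtered $f\colon M\leadsto B$. Any filtered chain map $M\to B$ lifting $g|_M$ can be prescribed as the linear part of $f$.
\end{lemma}

\begin{proof}
By projectivity there is a filtration-preserving linear map $f\colon\cC(M)\to B$ with $qf=g$, extending the prescribed linear part if there is one. Suppose that $v$ vanishes on $F_{n-1}\cC(M)$, which is trivially true for $n=0$. Since $g$ is an $\infty$-morphism, $qv=0$. By \eqref{cycle} with $u=0$, the map $v$ sends $\cC(M)_n$ to cycles of $F_{n-1}K$. By projectivity, $v=db$ there for some $b\colon\cC(M)_n\to F_nK$. If the linear part is prescribed, then $v|_M=0$ and we take $b|_{M_n}=0$. Replacing $f$ with $f+b$ makes $v$ vanish on $F_n\cC(M)$. We conclude by induction.
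\end{proof}

For a finite simplicial set $L$, let $N^*(L)$ be its normalized cochain complex, with $N^j(L)$ in degree $-j$. We put
\[A^L=A\otimes N^*(L),\qquad F_nA^L=\bigoplus_jF_{n+j}A\otimes N^j(L).\]

\begin{lemma}\label{cotensor}
For any $\cQ$-algebra $A$, there is a $\cQ$-algebra structure on $A^L$, natural in $L$ and in strict morphisms, which is the given one when $L$ is a point. If $A$ is a filtered algebra, so is $A^L$.
\end{lemma}

\begin{proof}
There is a non-negatively graded unital $E_\infty$-operad $\cE$ acting naturally on $N^*(L)$ \cite{HiS,BF}. Its augmentations $\varepsilon\colon\cE(r)\to\kk$, $r\geq0$, give the action for a point, and they are chain homotopy equivalences. Choose $e_r\in\cE(r)$ with $\varepsilon(e_r)=1$ and a homotopy $t$ with $dt+td=\id-e_r\varepsilon$.

Give the generators $s^{-1}\cC^{(w)}$ of $\cQ$ horizontal degree $w-1$. The differential of $\cQ$ strictly lowers this degree. A $\cQ$-algebra is filtered exactly when its differential lowers the filtration and the action of $\cQ$ preserves it. On $\cE$ and $N^*(L)$, take the degree as horizontal degree. It now suffices to find a filtration-preserving operad morphism $\rho\colon\cQ\to\cQ\otimes\cE$ to the aritywise tensor product with $(\id\otimes\varepsilon)\rho=\id$.

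In each arity, $x\mapsto(dx,(\id\otimes\varepsilon)x)$ is an equivariant surjection
\[F_n(\cQ\otimes\cE)\to\{(z,g)\in F_{n-1}(\cQ\otimes\cE)\oplus F_n\cQ\mid dz=0,\ (\id\otimes\varepsilon)z=dg\}.\]
Indeed, a preimage of $(z,g)$ is $g\otimes e_r+(\id\otimes t)z$. If $\rho$ is defined on generators of weight $<w$, we define it on the projective $\Sy$-module $s^{-1}\cC^{(w)}$ by lifting $g\mapsto(\rho(dg),g)$, with $n=w-1$.
\end{proof}

\section{Minimal models}\label{models}

We now construct a minimal model on any given resolution, beginning with its differential.

\begin{definition}
A \emph{minimal model} of a homotopy $\cO$-algebra $A$ is a quasi-isomorphism $M\leadsto A$ whose source is a resolving minimal algebra. It is a model \emph{on} the projective resolution $(M,d_1)\to H_*(A)$. It is a \emph{Sagave model} if moreover
\begin{equation}\label{level}
m(c;x_1,\dots,x_r)\in F_{p_1+\cdots+p_r}M,\qquad c\in\cC(r),\quad x_j\in M_{p_j}.
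\end{equation}
An $\infty$-morphism between Sagave models is \emph{derived} if it satisfies the analogue of \eqref{level}.
\end{definition}

When $\cC$ is the Koszul dual of $\cO$, Sagave models and derived $\infty$-morphisms are the minimal models and derived $\infty$-morphisms of \cite[\S\S5, 6]{MM}.

We write the cone of a chain map $i\colon X\to A$ as the complex of pairs $(x,a)$ with differential $D(x,a)=(-dx,da-ix)$. If $X$ is filtered, $K^p$ denotes the cone of $F_pX\to A$. For us $F_{-1}X=0$, so $K^{-1}=A$. We will use the condition
\begin{equation}\label{ghost}
H_*(K^{p-1})\to H_*(K^p)\text{ is zero for all }p\geq0.
\end{equation}
For an exhaustive filtration, it implies that $i$ is a quasi-isomorphism. The next lemma is essentially in \cite{GM}.

\begin{lemma}\label{twisted}
Let $A$ be a complex and $(P,d_1)\to H_*(A)$ a projective resolution. There are a differential $d=d_1+d_2+\cdots$ on $P$ and a chain map $i\colon P\to A$ which induces the augmentation on $P_0$ and satisfies \eqref{ghost}.
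\end{lemma}

\begin{proof}
Put $Z_{-1}=P_{-1}=H_*(A)$ and $Z_p=\ker(P_p\to P_{p-1})$. Suppose that $d$ and $i$ are defined on $F_{p-1}P$ and that $H_*(K^{p-1})\cong Z_{p-1}$, by the identity if $p=0$ and by taking the $P_{p-1}$-component if $p>0$. Lift the surjection $P_p\to Z_{p-1}$ to the cycles of $K^{p-1}$, and denote the lift by $x\mapsto(dx,ix)$. This extends $d$ and $i$ to $F_pP$. Up to sign, that surjection is the connecting map of the pair $(K^p,K^{p-1})$. The long exact sequence gives both \eqref{ghost} and $H_*(K^p)\cong Z_p$.
\end{proof}

\begin{lemma}\label{transfer}
Let $M=\bigoplus_{p\geq0}M_p$ be a sum of projective graded modules with a differential which strictly lowers $p$. Let $i\colon M\to A$ be a chain map to a $\cQ$-algebra. In each of the following cases, $d$ extends to a minimal algebra structure $m$ and $i$ extends to an $\infty$-morphism $f\colon M\leadsto A$.
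\begin{enumerate}
\item Condition \eqref{ghost} holds.
\item $A$ has an increasing filtration by subcomplexes $G_pA$, the operations take $\cC(r)\otimes\bigotimes_jG_{p_j}A$ to $G_{\sum_jp_j}A$, and $i$ restricts to quasi-isomorphisms $F_pM\to G_pA$, $p\geq0$.
\end{enumerate}
In case \textup{(2)} we can arrange that $m$ satisfies \eqref{level} and that $f$ satisfies its analogue with values in $G_{\sum_jp_j}A$.
\end{lemma}

\begin{proof}
Start with $m=d$ and $f=i$ on $M$, extended by zero. The maps $u,v$ of Remark \ref{triangular} vanish on $M$, which contains $F_0\cC(M)$. Suppose that they vanish on $F_{n-1}\cC(M)$, $n\geq1$, and let $Y$ be the positive weight part of $\cC(M)_n$. By \eqref{cycle}, $(u,v)$ maps $Y$ to cycles in the cone of $i$. Adding maps $a\colon Y\to M$ and $b\colon Y\to A$ to $m$ and $f$ turns $(u,v)|_Y$ into
\[(u+da,\ v+ia-db)=(u,v)-D(a,b).\]
To continue the induction we must therefore solve $D(a,b)=(u,v)$ with $a(Y)\subset F_{n-1}M$.

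In case (1), note that $u(Y)\subset F_{n-2}M$, because both $m$ and $\hat m$ lower the filtration. Thus $(u,v)$ lands in the cycles of $K^{n-2}$, which are boundaries in $K^{n-1}$. Since $Y$ is projective, there is a solution.

In case (2), consider the summand of $Y$ of weight $w\geq1$, on which $\sum_jp_j=n-w$. By induction on the last assertion of the lemma, $(u,v)$ maps it to the cone of $F_{n-w}M\to G_{n-w}A$. This cone is acyclic, so there is a solution with values in it.
\end{proof}

\begin{theorem}\label{existence}
Let $\kk$ be any commutative ring, $\cO$ any operad, and $A$ an $\cO$-algebra or a homotopy $\cO$-algebra. Then $A$ has a minimal model on every projective resolution of $H_*(A)$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{twisted} with Lemma \ref{transfer} (1).
\end{proof}

\section{The homotopy category of minimal models}\label{homotopy}

In this section we show that morphisms and homotopies of all orders can be made filtered. Uniqueness of minimal models will be a consequence.

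Lemma \ref{cotensor} provides functorial path objects $A^{\Delta^1}$. By the path object argument \cite[\S2.6]{BM}, $\cQ$-algebras and strict morphisms form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. Let $\Ho(\cQ)$ be its homotopy category. By Lemma \ref{unit}, an $\infty$-morphism $f\colon A\leadsto B$ functorially defines a map $[f]$ in $\Ho(\cQ)$, namely $A\leftarrow UA\to B$. On homology it agrees with the linear part of $f$.

\begin{definition}
Let $\Map(A,B)$ be the simplicial set whose $n$-simplices are the $\infty$-morphisms $A\leadsto B^{\Delta^n}$. If $A$ and $B$ are filtered algebras, the filtered ones form a simplicial subset $\Map^F(A,B)$. The $1$-simplices of these two objects are called \emph{homotopies} and \emph{filtered homotopies}.
\end{definition}

A map from a finite simplicial set $L$ to $\Map(A,B)$ is an $\infty$-morphism $A\leadsto B^L$, and similarly in the filtered case. The chain homotopy underlying a filtered homotopy may raise the filtration by one, like the $1$-homotopies of \cite{CELW}.

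\begin{proposition}\label{mapping}
If $M$ is minimal then $UM$ is cofibrant and, for any $\cQ$-algebra $B$, $\Map(M,B)$ is a Kan complex which computes the derived mapping space. In particular, $f\mapsto[f]$ is a bijection from homotopy classes of $\infty$-morphisms $M\leadsto B$ to maps $M\to B$ in $\Ho(\cQ)$.
\end{proposition}

\begin{proof}
By Remark \ref{triangular}, the differential of $UM$ takes the projective module $\cC(M)_n$ to the subalgebra generated by $F_{n-1}\cC(M)$. Hence $UM$ is cofibrant, and it is a cofibrant replacement of $M$ by Lemma \ref{unit}. The maps $B\to B^{\Delta^n}$ are quasi-isomorphisms and the maps $B^{\Delta^n}\to B^{\partial\Delta^n}$ are surjective, so $B^{\Delta^\bullet}$ is a simplicial frame. Strict morphisms from a cofibrant object to a frame on a fibrant object form a Kan complex which computes the derived mapping space \cite[\S5.4]{Ho}.
\end{proof}

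\begin{remark}\label{question}
If $M$ is a Sagave model and $B$ is an $\cO$-algebra, this describes the equivalence relation asked for in \cite[\S8]{MM}. As $UM$ is cofibrant, any other path object of $B$ gives the same relation. In the associative case we can take $B\otimes N^*(\Delta^1)$ with the cup product. This yields the classical homotopies of $A_\infty$-morphisms, as predicted there.
\end{remark}

\begin{proposition}\label{comparison}
If $M$ and $N$ are minimal and $N$ is resolving, then $\Map^F(M,N)$ is a Kan complex and its inclusion in $\Map(M,N)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\Delta^{n+1}$ be a horn, $n\geq0$, with missing face $\tau$, and let $\omega$ be the top simplex. The restriction $q\colon N^{\Delta^{n+1}}\to N^\Lambda$ has kernel
\[K=N\otimes\tau^*\oplus N\otimes\omega^*.\]
Every cycle of $K$ has the form
\[z=d(y\otimes\tau^*)=dy\otimes\tau^*\pm y\otimes\omega^*.\]
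If $z\in F_{p-1}K$ then $y\in F_{p+n}N$, so $y\otimes\tau^*\in F_pK$. Extension by zero shows that $q$ is surjective on each filtration level. By Lemma \ref{lifting}, $\Map^F(M,N)$ is a Kan complex.

It remains to show that any $n$-simplex $\sigma$ of $\Map(M,N)$ with filtered boundary is homotopic, relative to the boundary, to a filtered simplex. Take $\tau$ to be the last face. We now give $N^{\Delta^{n+1}}$ and $N^\Lambda$ different filtrations, namely the preimages of those of $N^\tau$ and $N^{\partial\tau}$. These are filtered algebras, since restrictions are strict morphisms, and $q$ is still surjective on each level. This time
\[F_pK=F_{p+n}N\otimes\tau^*\oplus N\otimes\omega^*.\]
If the cycle $z$ lies in $F_{p-1}K$, $p\geq0$, then $dy\in F_{p+n-1}N$. By Lemma \ref{compress}, $y=y'+dt$ with $y'\in F_{p+n}N$. Therefore
\[z=d(y'\otimes\tau^*\pm t\otimes\omega^*)\]
is a boundary in $F_pK$, and Lemma \ref{lifting} applies again.

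The degenerate simplex $s_n\sigma$ restricts to an $\infty$-morphism $M\leadsto N^\Lambda$. It is filtered in the new sense, because its restriction to $\partial\tau$ is the boundary of $\sigma$. A filtered lift along $q$ is a homotopy, relative to the boundary, from $\sigma$ to a simplex of $\Map^F(M,N)$.
\end{proof}

Let $\mathrm{Min}(\cO)$ be the category of resolving minimal homotopy $\cO$-algebras and filtered $\infty$-morphisms.

\begin{theorem}\label{equivalence}
Filtered homotopy is an equivalence relation on the morphisms of $\mathrm{Min}(\cO)$, compatible with composition. The quotient category is equivalent to the full subcategory of $\Ho(\cQ)$ spanned by the homotopy $\cO$-algebras, and $\Map^F$ computes the derived mapping spaces.

If $\cO$ is $\Sy$-cofibrant, then
\[M\mapsto\cO\circ_{\cQ}UM=(\cO(\cC(M)),d)\]
is an equivalence from this quotient to the homotopy category of $\cO$-algebras. For a minimal model $M\leadsto A$ of an $\cO$-algebra, the adjoint $\cO\circ_{\cQ}UM\to A$ is a cofibrant replacement.
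\end{theorem}

\begin{proof}
By Propositions \ref{mapping} and \ref{comparison}, the functor $\mathrm{Min}(\cO)\to\Ho(\cQ)$ is full, it identifies two morphisms exactly when a filtered homotopy joins them, and the mapping spaces are as claimed. Theorem \ref{existence} gives the essential image.

The operad $\cQ$ is $\Sy$-cofibrant, since it is $\Sy$-projective in each horizontal degree and its differential lowers this degree. A quasi-isomorphism of $\Sy$-cofibrant operads induces a Quillen equivalence between their semi-model categories of algebras \cite[Theorem 12.5.A]{F2}. As $UM$ is a cofibrant replacement of $M$, this proves the second part for a resolution $\cQ\to\cO$. For $\cQ\to\cO_+$, use in addition that $\cO_+$-algebras are pairs formed by an $\cO$-algebra and a complex. The condition on $e$ in Definition \ref{resolution} says that the complex is acyclic, and extension along $\cO_+\to\cO$ discards it.
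\end{proof}

We can now prove uniqueness, again for an arbitrary operad.

\begin{theorem}\label{uniqueness}
Let $M\leadsto A$ and $N\leadsto B$ be minimal models, $\phi\colon A\to B$ a map in $\Ho(\cQ)$, and $\varphi\colon(M,d_1)\to(N,d_1)$ a map of resolutions over $H_*(\phi)$. Then $\phi$ is represented by a filtered $\infty$-morphism $M\leadsto N$ with leading term $\varphi$, unique up to filtered homotopy. It is an isomorphism in $\mathrm{Min}(\cO)$ if $\varphi$ is bijective.

In particular, two minimal models of $A$ on the same resolution are related by an isomorphism whose leading term is the identity and which commutes up to homotopy with the maps to $A$.
\end{theorem}

\begin{proof}
By Theorem \ref{equivalence} there is a filtered representative $f$, unique up to filtered homotopy. Its leading term $\varphi'$ also lies over $H_*(\phi)$, so $\varphi-\varphi'=d_1h+hd_1$ for certain maps $h\colon M_p\to N_{p+1}$. The chain map $g=f|_M+dh+hd$ is filtered, with leading term $\varphi$. The chain homotopy $h$ from $f|_M$ to $g$ is a filtered chain map $M\to N^{\Delta^1}$. By the first paragraph of the proof of Proposition \ref{comparison}, Lemma \ref{lifting} applies to $\ev_0\colon N^{\Delta^1}\to N$. We can therefore lift $f$ to a filtered homotopy with this linear part. Its other end $f'$ has leading term $\varphi$.

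Filter $F_n\cC(M)$ and $F_n\cC(N)$ first by $F$ and then by weight. These filtrations are finite, and the graded map associated with $\hat f'$ is $\cC(\varphi)$. If $\varphi$ is bijective, then so is $\hat f'$ on each $F_n$. Its inverse is a filtered morphism of differential graded coalgebras, that is, a filtered $\infty$-morphism. For the last assertion take $\phi$ and $\varphi$ to be identities and use Proposition \ref{mapping}.
\end{proof}

\begin{corollary}
Let $\kk$ be a Noetherian local ring and suppose that each $H_n(A)$ is finitely generated. Up to isomorphism, $A$ has exactly one minimal model $M$ such that $(M,d_1)$ is a minimal free resolution. Any other minimal model is isomorphic to $M\times D$, where $D$ is a contractible complex with trivial operations.
\end{corollary}

\begin{proof}
Minimal free resolutions are isomorphic over $H_*(A)$. Any projective resolution is the sum of a minimal one and a contractible complex $D$, and $M\times D$ is a minimal model on this sum. Now apply Theorems \ref{existence} and \ref{uniqueness}.
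\end{proof}

\begin{example}\label{spaces}
Let $\kk=\Z$ and let $\cO$ be an $E_\infty$-operad acting on cochains. For a finitely generated abelian group $G$, choose a surjection $\alpha\colon\Z^g\to G$ with $g$ as small as possible. Resolve $G$ by $(\alpha,0)\colon\Z^g\oplus\Z^g\to G$ and its kernel. Any isomorphism $\theta\colon G\to G'$ lifts to an isomorphism of such resolutions, since elementary automorphisms of $\Z^g\oplus\Z^g$ connect $(\theta\alpha,0)$, $(\theta\alpha,\alpha')$, $(0,\alpha')$, and $(\alpha',0)$.

For a space $X$ of finite type, let $M(X)$ be a minimal model of its cochain algebra on this resolution of $H^*(X;\Z)$. It is free of finite rank in each degree, and well defined up to isomorphism by Theorem \ref{uniqueness}. Mandell \cite{Ma} proved that nilpotent spaces of finite type are weakly equivalent if and only if their integral cochains are quasi-isomorphic $E_\infty$-algebras. By Theorems \ref{equivalence} and \ref{uniqueness}, two such spaces $X,Y$ are weakly equivalent if and only if $M(X)\cong M(Y)$.
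\end{example}

\begin{example}\label{sharp}
We show that \eqref{bound} cannot be lowered for any $r$. Let $\ell$ be a prime, $\kk=\Z/\ell^2$, and
\[A=\kk u\oplus\kk x\oplus\kk y\oplus(\Z/\ell)z,\qquad xy=\ell y,\quad uy=z,\]
concentrated in degree $0$. All other products of generators are zero. Triple products vanish, so $A$ is associative. Its minimal free resolution $P$ has basis $u,x,y,z_0,z_1,\dots$, with $z_n\in P_n$ and $dz_n=\ell z_{n-1}$ for $n>0$. Define
\[m_2(x,y)=\ell y,\qquad m_r(u,x,\dots,x,y)=\pm z_{r-2},\quad r\geq2,\]
and let $m_r$, $r\geq2$, vanish on all other words in the basis. The only $A_\infty$-relations with non-zero terms are those on $(u,x,\dots,x,y)$, $r\geq3$. Each has two terms $\pm\ell z_{r-3}$, and we choose the signs recursively so that they cancel. With the strict projection to $A$, this is a minimal model.

Let $m'$ be any minimal model of $A$ on $P$. Theorem \ref{uniqueness} gives $g\colon(P,m')\leadsto(P,m)$ with $g_1=\id$, since degree and horizontal degree agree here. For $j\geq2$ the map $g_j$ has positive degree, so it takes values in the span of the $z_n$. Modulo $\ell$, $m$ vanishes as soon as one argument is in this span. Hence the equation for $g$ on a word $\omega$ in $u,x,y$ reads
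\[m'(\omega)+\sum_{\omega'}\pm g(\dots,m'(\omega'),\dots)\equiv m(\omega)\pmod\ell,\]
where $\omega'$ runs over the proper consecutive subwords. Now $m$ vanishes modulo $\ell$ on all proper consecutive subwords of $(u,x,\dots,x,y)$. By induction on the length, so does $m'$. Therefore $m'_r(u,x,\dots,x,y)\equiv\pm z_{r-2}$, and $m'_r$ raises the horizontal degree by $r-2$.
\end{example}

\section{Sagave models}\label{sagave}

We finally return to the models of \cite{Sa,MM}. We determine when they exist and in what sense they are unique. Below, $\cO(V)$ is the free algebra on a graded module $V$ with zero differential.

\begin{theorem}\label{criterion}
For an $\Sy$-cofibrant operad $\cO$, the following are equivalent:
\begin{enumerate}
\item Every $\cO$-algebra has a Sagave model.
\item $H_*(\cO(V))$ is $\kk$-projective for every free graded module $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
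The resolution of $\cO$ is an equivariant homotopy equivalence in each arity. Thus $H_*(\cQ(V))$ is either $H_*(\cO(V))$ or $H_*(\cO(V))\oplus V$. In both cases, the canonical morphism $\cQ(V)\to\cO(V)$ is split surjective on homology.

Assume (1), and let $M\leadsto\cO(V)$ be a Sagave model. By \eqref{level}, $M_0$ is a subalgebra with zero differential. The morphism $UM_0\to\cO(V)$ is surjective on homology. Choose $\cQ(V)\to UM_0$ so that the composite sends each basis element $v$ to a cycle homologous to $v$. By freeness, this composite and the canonical morphism are the two ends of a morphism to $\cO(V)^{\Delta^1}$, so they agree on homology. Hence $H_*(\cO(V))$ is a retract of the projective module $H_*(UM_0)=M_0$.

Assume (2), and let $A$ be an $\cO$-algebra. In the manner of Halperin and Stasheff \cite{HaS}, we construct a cofibrant algebra $X=(\cQ(V),d)$ and a morphism $X\to A$, with $V=\bigoplus_{p\geq0}V_p$ free. Let $G_pX$ be spanned by the elements $(\mu;v_1,\dots,v_r)$ with $v_j\in V_{p_j}$ and $\sum_jp_j\leq p$, for arbitrary $\mu\in\cQ$. It only depends on $V_0,\dots,V_p$. The module $V_p$ has a generator $v$ for each homogeneous cycle $(z,a)$ in the cone of $G_{p-1}X\to A$, with $dv=z$ and $v\mapsto a$. Then \eqref{ghost} holds for the filtration $G$.

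The complex $G_pX/G_{p-1}X$ is a direct summand of the free algebra $\cQ(V)$, so its homology $M_p$ is projective. We define $d$ and $i\colon M\to X$ on $M=\bigoplus_pM_p$ by induction. Suppose that $i\colon F_{p-1}M\to G_{p-1}X$ is a quasi-isomorphism. The cone of $F_{p-1}M\to G_pX$ then has homology $M_p$. A linear choice of representing cycles $x\mapsto(dx,ix)$ extends $i$ to a quasi-isomorphism $F_pM\to G_pX$. Lemma \ref{transfer} (2) now gives a minimal algebra structure satisfying \eqref{level} and an $\infty$-morphism $M\leadsto X$.

The composite $M\leadsto X\to A$ inherits \eqref{ghost}, so it is a quasi-isomorphism. Moreover, the long exact sequences of the pairs $(K^p,K^{p-1})$ break, up to degree shifts, into short exact sequences
\begin{equation}\label{splice}
0\to H_*(K^p)\to M_p\to H_*(K^{p-1})\to0,\qquad p\geq0.
\end{equation}
Up to signs, they splice to the augmented complex $(M,d_1)\to H_*(A)$. Hence $M$ is resolving.
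\end{proof}

For Koszul operads, no projectivity over the symmetric groups is needed.

\begin{proposition}\label{koszul}
Let $\cO$ be any Koszul operad with zero differential. Every $\cO$-algebra has a minimal model as defined in \cite[\S6]{MM} if and only if $\cO(V)$ is $\kk$-projective for every free graded module $V$.
\end{proposition}

\begin{proof}
If $M\leadsto\cO(V)$ is such a model, then $M_0$ is an $\cO$-algebra and the linear part restricts to a surjective morphism of $\cO$-algebras $M_0\to\cO(V)$, because both differentials vanish. This morphism splits, so $\cO(V)$ is projective.

Conversely, construct $X=(\cO(V),d)\to A$ as in the previous proof, with $\cO$ in place of $\cQ$. It is $\kk$-projective and horizontally graded by $\sum_jp_j$. The operations preserve this degree, and $d$ lowers it because $\cO$ has zero differential. By \eqref{splice}, $X$ is itself the required model.
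\end{proof}

\begin{example}
Condition (2) of Theorem \ref{criterion} holds for every operad with zero differential which is projective over the symmetric groups, whether or not it is Koszul or reduced. It holds for the chain operads $E_n$, $2\leq n\leq\infty$, if $\kk$ contains a field, by flat base change. It fails for them over $\Z$, because the square of a generator of odd degree is a homology class of order $2$.

Free commutative algebras are sums of copies of $\kk$ and $\kk/2\kk$, and the latter occurs as soon as there is an odd generator. By Proposition \ref{koszul}, all commutative differential graded algebras have minimal models in the sense of \cite{MM} if and only if $\kk/2\kk$ is projective. This is true for $\Z[\frac12]$ and false for $\Z$.
\end{example}

\begin{proposition}\label{initial}
Under the equivalent conditions of Theorem \ref{criterion}, every $\cO$-algebra $A$ has a Sagave model $M$ which maps to any other Sagave model $N$ of $A$ by a derived $\infty$-morphism inducing the identity on $H_*(A)$.
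\end{proposition}

\begin{proof}
Take $M\leadsto X\to A$ as in the proof of Theorem \ref{criterion}. Since $X$ is cofibrant, there is a strict morphism $g\colon X\to N$ over $A$ in $\Ho(\cQ)$. We lift $g$ along $\ev_1$ to a strict morphism $\tilde g\colon X\to N^{\Delta^1}$ with $\ev_0\tilde g(V_p)\subset F_pN$, by induction on $p$.

Let $K$ be the kernel of $\ev_1$, filtered by the preimages of the $F_pN$ under $\ev_0$. For a generator $v\in V_p$, let $x\in N^{\Delta^1}$ be $g(v)$ placed at the vertex $1$. As $dv\in G_{p-1}X$ and $N$ satisfies \eqref{level}, $\tilde g(dv)-dx$ is a cycle in $F_{p-1}K$. By the case $n=0$ in the second paragraph of the proof of Proposition \ref{comparison}, it equals $dy$ for some $y\in F_pK$. Put $\tilde g(v)=x+y$.

The morphism $\ev_0\tilde g$ is homotopic to $g$ and takes $G_pX$ to $F_pN$. Its composite with $M\leadsto X$ is the desired derived $\infty$-morphism.
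\end{proof}

\begin{example}\label{noterminal}
The last theorem of \cite[\S7]{MM} asserts instead that some Sagave model $N$ \emph{receives} such a morphism from all the others. This fails for the associative algebra $A=\Z/\ell$ over $\kk=\Z$, where $\ell$ is a prime. Given $N$, take a set $S$ of greater cardinality than $N_0$ and consider the ring
\[R=\Z\langle x_i,y_i\mid i\in S\rangle/(y_ix_j-\ell\delta_{ij}),\]
concentrated in degree $0$. The leading words $y_ix_j$ do not overlap, so $R$ is free as an abelian group on the words avoiding them. Let $J$ be the kernel of the surjection $R\to\Z/\ell$ which kills the generators. The inclusion $J\to R$, with $J$ in degree and horizontal degree $1$, is a differential graded algebra. It is a Sagave model of $A$.

A derived $\infty$-morphism from it to $N$ restricts to a multiplicative map $\psi\colon R\to N_0$. There are $i\neq j$ with $\psi(x_i)=\psi(x_j)$, and then
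\[\ell\,\psi(1)=\psi(y_i)\psi(x_i)=\psi(y_i)\psi(x_j)=0.\]
Since $N_0$ is torsion-free, $\psi(1)=0$. So the morphism induces zero on $H_*(A)$. By Theorem \ref{equivalence}, this obstruction disappears once all filtered $\infty$-morphisms are allowed.
\end{example}

\end{document}
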